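\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of the structure theorem for deletable edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc $\lambda$-Edge Connected Subgraph} problem asks us to remove $k$ edges
from a $\lambda$-edge-connected (di)graph while keeping it
$\lambda$-edge-connected. An edge is \emph{deletable} if it can be removed on its
own. Basavaraju, Misra, Ramanujan and Saurabh proved that one can efficiently
solve the problem or narrow the search to $7\lambda k^3$ deletable edges. We give
a short proof of a stronger statement, using only Menger's theorem and the
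submodularity of cuts.
\begin{quote}
\em Given more than $12\lambda k(k-1)$ deletable edges, one can find in polynomial
time either $k$ of them that can be removed together, or one that may be ignored
in the search for such a set.
\end{quote}
The constant $12$ becomes $1$ for digraphs and $2$ for undirected graphs with
$\lambda$ even, and in these cases we always obtain the first outcome. The same
tools give a short derivation of the fixed-parameter algorithm for the weighted
problem.
\end{abstract}

\section{Introduction}

A basic task in network design is to discard links while retaining a prescribed
level of edge-connectivity. Let $G$ be a $\lambda$-edge-connected graph or
digraph; we will say \emph{$\lambda$-connected}. A set $S$ of edges is a
\emph{deletion set} if $G-S$ is still $\lambda$-connected, and an edge $f$ is
\emph{deletable} if $\{f\}$ is a deletion set. We consider the following question.
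\begin{quote}
How many deletable edges can $G$ have before it becomes easy to make progress
towards a deletion set of size $k$?
\end{quote}
A long cycle with $\lambda=1$ has many deletable edges and no deletion set of size
two, so progress cannot always mean finding a solution. Given $k$ and a set $W$ of
deletable edges, call $z\in W$ \emph{irrelevant} if $W\setminus\{z\}$ contains a
deletion set of size $k$ whenever $W$ does.

The main theorem of Basavaraju, Misra, Ramanujan and
Saurabh~\cite[Theorem~1.1]{BMRS} is a polynomial-time algorithm that finds a
deletion set of size $k$, finds an irrelevant edge, or concludes that at most
$7\lambda k^3$ deletable edges remain to be considered. For digraphs, and for
undirected graphs with $\lambda$ even, no irrelevant edges are needed and the
bounds are $\lambda k^2$ and $2\lambda k^2$ respectively. We give a much shorter
proof, which also makes the cubic bound quadratic.

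\begin{theorem}\label{thm:main}
Let $G$ be a $\lambda$-connected (di)graph, let $W$ be a set of deletable edges
of $G$, and let $k\ge1$. Put
\[
c=\begin{cases}
1&\text{if $G$ is directed,}\\
2&\text{if $G$ is undirected and $\lambda$ is even,}\\
12&\text{if $G$ is undirected and $\lambda$ is odd.}
\end{cases}
\]
If $|W|>c\lambda k(k-1)$, then one can find in polynomial time either a deletion
set of size $k$ contained in $W$, or an irrelevant edge of $W$. In the first two
cases a deletion set is always found.
\end{theorem}

To recover the theorem of \cite{BMRS}, let $W$ consist of the deletable edges not
yet marked irrelevant, and note that $12\lambda k(k-1)\le3\lambda k^3$.

The principal application in \cite{BMRS} is to the following problem, whose
unit-weight case is {\sc $p$-$\lambda$-ECS}.

\medskip\noindent
\fbox{\begin{minipage}{.96\textwidth}
{\sc $p$-Weighted $\lambda$-ECS}\hfill{\bf Parameter:} $k$\\
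{\bf Input:} A $\lambda$-connected (di)graph $G$, non-negative edge weights, and
an integer $k$.\\
{\bf Task:} Find a heaviest deletion set with at most $k$ edges.
\end{minipage}}
\medskip

We reprove its fixed-parameter tractability as well
(\cite[Theorems~1.2 and~1.3]{BMRS}).

\begin{theorem}\label{thm:weighted}
{\sc $p$-Weighted $\lambda$-ECS} can be solved in time
$(4\lambda k^2)^k\,|G|^{\cO(1)}$.
\end{theorem}

This matches the running time $2^{\cO(k(\log k+\log\lambda))}|G|^{\cO(1)}$
established in \cite[Section~6]{BMRS}, which is $2^{\cO(k\log k)}|G|^{\cO(1)}$ for
fixed $\lambda$. The structure theorem is also the starting point of a randomized
compression in \cite{BMRS}, which we do not revisit.

\paragraph{Related work.}
Bang-Jensen and Yeo~\cite{BY} gave a parameterized algorithm for finding sparse
strong spanning subdigraphs. The preprint \cite{BMRS} was followed by the
conference paper \cite{SODA}; our comparisons and numbered references are to the
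preprint. A footnote there records a referee's remark that disjoint branchings
shorten one of its two main lemmas on digraphs. We know of no other
simplification, and of no earlier improvement of the cubic bound. Gutin,
Ramanujan, Reidl and Wahlstr\"om~\cite{GRRW} adapted the method to
biconnectivity, and Bang-Jensen, Klinkby, Misra and Saurabh~\cite{BKMS} treated
general vertex-connectivity. DeVos, Johnson and Seymour~\cite{DJS} showed that
when $\lambda$ is even and \emph{every} edge of an undirected graph is deletable,
the edge set splits into a number of deletion sets bounded in terms of $\lambda$.
Korhonen and Thorup~\cite{KT} recently used exchange arguments to find irrelevant
links for connectivity augmentation. None of these results is used below.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proof and says which ideas come from
\cite{BMRS}. Section~\ref{sec:prelim} contains the step common to all three cases
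of Theorem~\ref{thm:main}. Sections~\ref{sec:directed} and~\ref{sec:undirected}
finish the proof for digraphs and undirected graphs. Section~\ref{sec:weighted}
proves Theorem~\ref{thm:weighted}, and Section~\ref{sec:conclusion} lists open
problems.

\section{An overview of the proof}\label{sec:overview}

Build a maximal deletion set $F\subseteq W$ greedily. If it is small, then the
removal of a single edge $uv\in F$ destroyed the deletability of many others.
Many of these lie on one $u$--$v$ path, and they cross a nested family of minimum
$u$--$v$ cuts. We try to delete all of them in a digraph, alternate ones when
$\lambda$ is even, and well-spaced ones away from $F$ when $\lambda$ is odd. This
plan comes from \cite{BMRS}. So do the ideas of using parity at an intermediate
cut, and of exchanging a solution edge for an edge in a region that the solution
avoids.

Most of the length of \cite{BMRS} goes into showing that the plan works, and this
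is the part we replace.
\begin{itemize}
\item For digraphs, one line of inequalities (Lemma~\ref{lem:directed}) replaces
the case analysis of two types of minimal violating cuts.
\item For undirected graphs, one lemma (Lemma~\ref{lem:pair}) shows that any
failure is caused by just two of the chosen edges. It settles the even case and
supplies what the odd case needs.
\item For odd $\lambda$, the proof in \cite{BMRS} constructs a cyclic partition of
the graph into $2k+2$ parts and determines the number of edges between every two
parts. We need only a single vertex set (Lemma~\ref{lem:irrelevant}). The new
point is that the \emph{maximality} of $F$ keeps solutions out of this set. As a
result, constant spacing suffices, which saves a factor of $k$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite and loopless, may have parallel edges, and have a
vertex set $V$ with $|V|\ge2$. We assume $\lambda\ge1$. We write $S-e$ and $S+e$
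for $S\setminus\{e\}$ and $S\cup\{e\}$.

An undirected edge \emph{crosses} $X\subseteq V$ if exactly one of its ends is in
$X$. A directed edge \emph{crosses} $X$ if its tail is in $X$ and its head is not.
The \emph{size} $\delta_H(X)$ of $X$ in $H$ is the number of edges of $H$ crossing
$X$. Thus $H$ is $\lambda$-connected when $\delta_H(X)\ge\lambda$ for all
$\emptyset\ne X\subsetneq V$, and the following is immediate.

\begin{observation}\label{obs:del}
An edge of a $\lambda$-connected (di)graph is deletable if and only if every set
that it crosses has size at least $\lambda+1$.
\end{observation}

An edge lies \emph{inside} $X$ if both its ends are in $X$. We say that $X$ is
\emph{untouched} by an edge set $F$ if no edge of $F$ has an end in $X$. In that
case, deleting edges of $F$ does not change the size of any subset of $X$.

A \emph{$u$--$v$ cut} is a vertex set containing $u$ but not $v$. By Menger's
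theorem, its minimum size equals the maximum number of edge-disjoint $u$--$v$
paths. Such paths, minimum cuts and edge-connectivity are all computable in
polynomial time by maximum flow. We will also use submodularity:
\[
\delta_H(X\cap Y)+\delta_H(X\cup Y)\le\delta_H(X)+\delta_H(Y).
\]
It implies that a union of minimum $u$--$v$ cuts is a minimum $u$--$v$ cut, and it
gives the following standard fact.

\begin{lemma}\label{lem:trim}
Let $C$ be a minimum $u$--$v$ cut of an undirected graph $H$, and let
$u,v\notin X$. Then $\delta_H(X\cap C)\le\delta_H(X)$ and
$\delta_H(X\setminus C)\le\delta_H(X)$.
\end{lemma}
\begin{proof}
The set $X\cup C$ is a $u$--$v$ cut, so $\delta_H(X\cup C)\ge\delta_H(C)$, and
submodularity gives the first inequality. For the second, apply the first to the
minimum $v$--$u$ cut $V\setminus C$.
\end{proof}

\subsection{Chains of cuts}

\begin{definition}
Let $F$ be a deletion set of $G$. A \emph{chain of length $t$} for $F$ consists of
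an edge $e=uv\in F$, a (di)graph $H=G-F_0$ with $F_0\subseteq F-e$, a $u$--$v$ path
$P$ in $H$, distinct edges $z_1,\dots,z_t$ occurring on $P$ in this order, and
sets $C_1\subset\dots\subset C_t$, such that
\begin{enumerate}[\rm(C1)]
\item each $z_i$ is deletable in $H$;
\item $H-E(P)$ contains $\lambda$ edge-disjoint $u$--$v$ paths;
\item $\delta_H(C_i)=\lambda+1$, and the vertices of $P$ in $C_i$ are exactly
those that precede $z_i$.
\end{enumerate}
\end{definition}

For every $Z\subseteq\{z_1,\dots,z_t\}$ we have the following consequences.
\begin{enumerate}[(a)]
\item By (C3), the edge $z_\ell$ lies inside $C_i$ if $\ell<i$, crosses $C_i$ if
$\ell=i$, and has no end in $C_i$ if $\ell>i$.
\item By (C2) and (C3), each $C_i$ is a minimum $u$--$v$ cut of $H$, and every
minimum $u$--$v$ cut of $H$ is crossed by exactly one edge of $P$.
\item In $H-Z$, every $u$--$v$ cut has size at least $\lambda$ by (C2), and $C_i$
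has size exactly $\lambda$ whenever $z_i\in Z$.
\item By (C1), a nonempty proper subset of $V$ that is crossed by at most one edge
of $Z$ has size at least $\lambda$ in $H-Z$.
\end{enumerate}

\begin{lemma}\label{lem:chain}
Let $F$ be a deletion set of $G$, and let $U$ be a set of edges of $G-F$ that are
deletable in $G$ but not in $G-F$. If $|U|>\lambda|F|(t-1)$, then one can find in
polynomial time a chain of length $t$ for $F$ with $z_1,\dots,z_t\in U$.
\end{lemma}
\begin{proof}
Delete the edges of $F$ one at a time. At some step, in which $e=uv$ is deleted
from the current (di)graph $H$, more than $\lambda(t-1)$ edges of $U$ cease to be
deletable. Each such edge $z$ crosses a set $X_z$ with
$\delta_{H-e}(X_z)=\lambda$. As $z$ is deletable in $H$, the edge $e$ crosses
$X_z$ too. So $X_z$ is a $u$--$v$ cut, after complementing if necessary in the
undirected case.

Take $\lambda$ edge-disjoint $u$--$v$ paths in $H-e$. Each of them crosses each
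$X_z$ exactly once, and together they use all edges of $H-e$ that cross $X_z$,
including $z$. So one path $P$ contains $t$ of the edges $z$, say $z_1,\dots,z_t$
in this order, and (C1) holds. The other paths and $e$ give (C2). Each $X_{z_i}$
is a minimum $u$--$v$ cut of $H$, of size $\lambda+1$, and it meets $P$ in the
vertices preceding $z_i$. Hence the sets $C_i=X_{z_1}\cup\dots\cup X_{z_i}$
satisfy (C3).
\end{proof}

\paragraph{Setting up the proof of Theorem~\ref{thm:main}.}
Greedily compute a deletion set $F\subseteq W$ that is inclusion-wise maximal
among those contained in $W$. If $|F|\ge k$, output $k$ of its edges. Otherwise
\[
|W\setminus F|>(k-1)(c\lambda k-1)\ge\lambda|F|(ck-1),
\]
so Lemma~\ref{lem:chain} with $U=W\setminus F$ gives a chain of length $t=ck$
whose edges $z_i$ belong to $W$. We fix this chain throughout the next two
sections. Since $H$ is a spanning subgraph of $G$, every deletion set of $H$ is a
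deletion set of $G$.

\section{Directed Graphs}\label{sec:directed}

Here $t=k$, so the next lemma proves Theorem~\ref{thm:main} for digraphs.

\begin{lemma}\label{lem:directed}
If $G$ is directed, then $Z=\{z_1,\dots,z_t\}$ is a deletion set of $H$.
\end{lemma}
\begin{proof}
Write $\delta$ for $\delta_{H-Z}$, and let $\emptyset\ne X\subsetneq V$. If no edge
of $Z$ crosses $X$, then $\delta(X)\ge\lambda$. Otherwise let $z_i$ be the first
and $z_j$ the last edge of $Z$ that crosses $X$. By (a), $z_i$ is the only edge of
$Z$ crossing $X\cap C_i$, and $z_j$ is the only one crossing $X\cup C_j$. So (c)
and (d) give
\[
\delta(X\cap C_i)\ge\lambda=\delta(C_i)\qquad\text{and}\qquad
\delta(X\cup C_j)\ge\lambda=\delta(C_j).
\]
Apply submodularity to $X$ and $C_i$, and then to $X\cup C_i$ and $C_j$, whose
union is $X\cup C_j$. We obtain
\[
\delta(X)\ \ge\ \delta(X\cup C_i)\ \ge\ \delta\big((X\cup C_i)\cap C_j\big)
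\ \ge\ \lambda,
\]
where the last step holds by (c), because $(X\cup C_i)\cap C_j$ is a $u$--$v$ cut.
\end{proof}

\section{Undirected Graphs}\label{sec:undirected}

In this section $G$ is undirected. The following lemma serves both parities of
$\lambda$.

\begin{lemma}\label{lem:pair}
Suppose that $Z\subseteq\{z_1,\dots,z_t\}$ is not a deletion set of $H$. Then one
can find in polynomial time edges $z_i,z_j\in Z$ with $i<j$, and a set $Y$ crossed
by both, such that $u,v\notin Y$ and $\delta_H(Y)=\lambda+1$. Moreover,
\begin{enumerate}[\rm(i)]
\item if $j\ge i+2$, then $\lambda$ is odd;
\item if $j\ge i+3$, then $z_{i+2}$ lies inside $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Find a nonempty proper set $X$ with $\delta_{H-Z}(X)<\lambda$. By (c) it does not
separate $u$ from $v$, so after complementing we may assume $u,v\notin X$. By (d),
at least two edges of $Z$ cross $X$. Let $z_i$ and $z_j$ be the first two, and put
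$Y=X\cap C_j$. By (c), $C_j$ is a minimum $u$--$v$ cut of $H-Z$, so
Lemma~\ref{lem:trim} gives $\delta_{H-Z}(Y)<\lambda$. By (a), $z_i$ crosses $Y$,
and no edge of $Z$ other than $z_i$ and $z_j$ does. Since
$\delta_H(Y)\ge\lambda+1$ by (C1), the edge $z_j$ must cross $Y$, and
$\delta_H(Y)=\lambda+1$.

Now let $j\ge i+2$ and $C=C_{i+1}$. By (a), $z_i$ crosses $Y\cap C$ and $z_j$
crosses $Y\setminus C$. Each of these sets has size at least $\lambda+1$ in $H$ by
(C1), and at most $\lambda+1$ by (b) and Lemma~\ref{lem:trim}. If $m$ edges of $H$
join the two sets, then
\[
\lambda+1=\delta_H(Y)=2(\lambda+1)-2m,
\]
which proves (i).

As $Y$, $C$ and $Y\cap C$ all have size $\lambda+1$, submodularity shows that
$Y\cup C$ is a minimum $u$--$v$ cut of $H$. It is crossed by $z_j$, so by (b) it
contains every vertex of $P$ that precedes $z_j$. If $j\ge i+3$, these include
both ends of $z_{i+2}$, neither of which is in $C$. This proves (ii).
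\end{proof}

\subsection{Even Connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main} for even $\lambda$]
Here $t=2k$. By Lemma~\ref{lem:pair}(i), the $k$ edges $z_1,z_3,\dots,z_{2k-1}$
form a deletion set of $H$.
\end{proof}

\subsection{Odd Connectivity}

We need two exchange lemmas. Neither depends on the chain or on the parity of
$\lambda$.

\begin{lemma}\label{lem:swap}
Let $S$ be a deletion set of $G$, and let $z=ab\in S$. Let $B$ be an $a$--$b$ cut
of size $\lambda$ in $G-S$, and let $A$ be either such a cut or the empty set.
Suppose that $B\setminus A$ is untouched by $S-z$, and that a deletable edge $z'$
of $G$ lies inside $B\setminus A$. Then $z'\notin S$, and $S-z+z'$ is a deletion
set.
\end{lemma}
\begin{proof}
No edge of $S$ lies inside $B\setminus A$, so $z'\notin S$. In $K=G-(S-z)$, every
$a$--$b$ cut has size at least $\lambda+1$. So $B$, and $A$ if it is nonempty, are
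minimum $a$--$b$ cuts of $K$.

Suppose that $z'$ crosses a set $X$ with $\delta_K(X)=\lambda$. Then $X$ does not
separate $a$ from $b$, and we may assume $a,b\notin X$. By Lemma~\ref{lem:trim},
the set $X'=(X\cap B)\setminus A$ has $\delta_K(X')\le\lambda$. It is untouched by
$S-z$, so $\delta_G(X')\le\lambda$. But the deletable edge $z'$ crosses $X'$, a
contradiction. Hence $z'$ is deletable in $K$.
\end{proof}

\begin{lemma}\label{lem:irrelevant}
Let $F$ be maximal among the deletion sets contained in $W$, and let $Y$ be a set
untouched by $F$ with $\delta_G(Y)\le\lambda+1$. If $z\in W$ crosses $Y$ and some
$z'\in W$ lies inside $Y$, then $z$ is irrelevant.
\end{lemma}
\begin{proof}
Write $z=ab$ with $a\in Y$, and let $S\subseteq W$ be a deletion set containing
$z$. Then $\delta_{G-S}(Y)=\lambda$, and no other edge of $S$ crosses $Y$. We claim
that no edge of $S$ lies inside $Y$. Given the claim, Lemma~\ref{lem:swap} with
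$B=Y$ and $A=\emptyset$ shows that $S-z+z'$ is a deletion set with $|S|$ edges
contained in $W-z$, as required.

Suppose that $f\in S$ lies inside $Y$. Then $f\in W\setminus F$, so by the
maximality of $F$, the edge $f$ crosses a set $X$ with $\delta_{G-F}(X)=\lambda$.
After complementing we may assume $a\in X$. We have $X\cup Y\ne V$, since otherwise
$V\setminus X\subseteq Y$ would be untouched by $F$, and $f$ would cross a set of
size $\lambda$ in $G$. Therefore $\delta_{G-F}(X\cup Y)\ge\lambda$, and
submodularity in $G-F$ gives
\[
\delta_G(X\cap Y)=\delta_{G-F}(X\cap Y)\le\lambda+(\lambda+1)-\lambda=\lambda+1.
\]
Both $z$ and $f$ cross $X\cap Y$, so $\delta_{G-S}(X\cap Y)<\lambda$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $\lambda$]
Here $t=12k$. The $3k-1$ sets
\[
M_i=C_{i+3}\setminus C_{i-1},\qquad i=2,6,10,\dots,12k-6,
\]
are pairwise disjoint, and the edges of $F$ have at most $2k-2$ ends in total.
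Choose $k$ of these sets that are untouched by $F$, and let $Z$ consist of the
corresponding edges $z_i$. If $Z$ is a deletion set of $H$, output it.

Otherwise Lemma~\ref{lem:pair} gives $z_i,z_j\in Z$ and a set $Y$. As $j\ge i+4$,
the edge $z_{i+2}$ lies inside $Y$. Put $Y'=Y\cap M_i$. By (a), both $z_i$ and
$z_{i+2}$ lie inside $M_i$, so $z_i$ crosses $Y'$ and $z_{i+2}$ lies inside $Y'$.
The set $Y'$ is untouched by $F$, and two applications of Lemma~\ref{lem:trim}
give
\[
\delta_G(Y')=\delta_H(Y')\le\delta_H(Y)=\lambda+1.
\]
By Lemma~\ref{lem:irrelevant}, the edge $z_i$ is irrelevant, and we output it.
\end{proof}

\section{Extension to {\sc $p$-Weighted $\lambda$-ECS}}\label{sec:weighted}

The weighted algorithm needs neither irrelevant edges nor a distinction between
even and odd $\lambda$.

\begin{lemma}\label{lem:heavy}
Let $k\ge1$, and let $W$ consist of the $4\lambda k^2$ heaviest deletable edges of
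$G$, or of all deletable edges if there are fewer. If $W\ne\emptyset$, then some
optimal solution contains an edge of $W$.
\end{lemma}
\begin{proof}
Let $S$ be an optimal solution disjoint from $W$. If $S=\emptyset$, then any
single edge of $W$ is at least as good. Otherwise $|W|=4\lambda k^2$, and no edge
of $S$ is heavier than any edge of $W$. If $G$ is directed, then
Theorem~\ref{thm:main} gives a deletion set of size $k$ in $W$, and its weight is
at least that of $S$.

If $G$ is undirected, it suffices to find $e\in S$ and $z\in W$ such that $S-e+z$
is a deletion set. If some $z\in W$ is deletable in $G-S$, then any $e$ will do.
Otherwise Lemma~\ref{lem:chain}, with $F=S$ and $U=W$, gives a chain of length
$4k$ with an edge $e=uv\in S$. Each $C_i$ has size $\lambda$ in $H-e$, and hence
also in its $\lambda$-connected subgraph $G-S$. The $2k-1$ sets
$C_{i+1}\setminus C_{i-1}$, for $i=2,4,\dots,4k-2$, are pairwise disjoint, so one
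of them is untouched by $S-e$. The corresponding edge $z_i$ lies inside it, and by
Lemma~\ref{lem:swap}, $S-e+z_i$ is a deletion set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If $k=0$ or no edge is deletable, return the empty set. Otherwise, for each edge
$f$ in the set $W$ of Lemma~\ref{lem:heavy}, solve $(G-f,k-1)$ recursively and add
$f$ to the result. Return the heaviest of these sets, which is optimal by the
lemma. The search tree has depth at most $k$ and at most $4\lambda k^2$ children
per node.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The structure theorem for deletable edges follows from one chain of minimum cuts
and a few applications of submodularity, and it holds with a quadratic bound in
every case. We leave two questions open.
\begin{itemize}
\item[\bf(a)] Does Theorem~\ref{thm:main} hold with a bound of $\cO(\lambda k)$,
in particular for digraphs?
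\item[\bf(b)] For fixed $\lambda$, can the running time in
Theorem~\ref{thm:weighted} be reduced to $2^{\cO(k)}|G|^{\cO(1)}$? This question
was raised in \cite{BMRS}.
\end{itemize}

\end{document}
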